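\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{assump}[thm]{Assumption}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{step}{Step}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Kimura diffusions without the cleanness condition]{Sharp bounds for the transition probabilities of Kimura diffusions without the cleanness condition}
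\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to multiplicative constants, the transition probabilities of an arbitrary generalized Kimura diffusion on a compact manifold with corners. No cleanness condition is imposed, so a weight may vanish on any closed subset of a face. At each positive time the transition probability is comparable, uniformly in both variables, to an explicit function times an explicit finite measure. On a boundary stratum this measure lives on the common zero set of the weights, and its density carries logarithmic factors that are absent in the clean case. We also prove Gaussian bounds for small times, and we describe the stationary measures and the null space of the generator.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Generalized Kimura operators, introduced by Epstein and Mazzeo \cite{EM13}, include the generators of the Wright--Fisher diffusions with mutation, migration and selection. Epstein and Pop \cite[Theorem 1.11]{EP19} proved that the transition probabilities of the associated process are sums of absolutely continuous measures, one for the interior and one for each boundary stratum to which the operator is tangent. They assume the \emph{cleanness condition}: on each face, the inward drift is either identically zero or bounded away from zero. This already excludes a population in which a type can arise by mutation from some, but not all, of the other types. In this article we remove the cleanness condition, and we replace absolute continuity by matching upper and lower bounds.

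Let $P$ be a compact connected manifold with corners of dimension $N$, with embedded faces $H_1,\ldots,H_\eta$. Our only hypothesis is that $L$ is a generalized Kimura operator on $P$.

\begin{assump}\label{assump}
The operator $L$ has smooth coefficients. Each point of $P$ is the origin of a chart $(x,y)\in[0,\infty)^n\times\RR^m$ in which
\begin{equation}\label{eq:L}
L=\sum_{i=1}^n\big(x_i\pa_{x_i}^2+\tilde b_i\pa_{x_i}\big)+\sum_{i,j=1}^nx_ix_ja_{ij}\pa_{x_i}\pa_{x_j}+\sum_{i,l}x_ic_{il}\pa_{x_i}\pa_{y_l}+\sum_{k,l}d_{kl}\pa_{y_k}\pa_{y_l}+\sum_le_l\pa_{y_l},
\end{equation}
where $(d_{kl}(0))$ is positive definite and $\tilde b_i\geq0$ on $\{x_i=0\}$.
\end{assump}

The martingale problem for $L$ is well-posed \cite{EM13}, \cite[Theorem 1.3]{EP19}. We write $\Gamma(t,p,\cdot)$ for the law at time $t$ of the process started at $p$. We set
$$
\langle\nabla f,\nabla g\rangle:=\tfrac12\big(L(fg)-fLg-gLf\big),
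$$
and we let $\rho$ be the length distance defined by the principal symbol of $L$.

A coordinate $x_i$ in \eqref{eq:L} satisfies $|\nabla x_i|^2=x_i+O(x_i^2)$, so two such coordinates for the same face differ by $O(x_i^2)$. A partition of unity therefore gives smooth defining functions $x_j:P\to[0,1]$ of the faces $H_j$ that can serve as the coordinates in \eqref{eq:L}. We fix a finite cover of $P$ by small boxes $U=[0,a)^n\times(-a,a)^m$ in such charts, and a subordinate partition of unity $\{\chi_U\}$. The formula
$$
V_jf:=x_j^{-1}\langle\nabla x_j,\nabla f\rangle
$$
defines a smooth vector field transverse to $H_j$. The \emph{weight} of $H_j$ is the non-negative function $B_j:=Lx_j|_{H_j}$. We fix a smooth extension $b_j$ of $B_j$ to $P$ with $\min B_j\leq b_j\leq\max B_j$. We denote
$$
I^T:=\{j:B_j\equiv0\},\qquad I(q):=\{j:x_j(q)>0\},\qquad x_K:=\prod_{j\in K}x_j.
$$
The operator is clean if $\min B_j>0$ for all $j\notin I^T$.

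\begin{defn}[Invariant strata]
A \emph{stratum} is $P$ itself, or a connected component of an intersection of faces. For a stratum $\Sigma$ we let $K(\Sigma):=\{j:\Sigma\not\subset H_j\}$, $\Int\Sigma:=\{q\in\Sigma:I(q)=K(\Sigma)\}$, and
$$
Z_\Sigma:=\{q\in\Int\Sigma:\ B_j(q)=0\hbox{ for all }j\notin K(\Sigma)\}.
$$
We call $\Sigma$ \emph{invariant} if $Z_\Sigma=\Int\Sigma$. Thus $P$ is invariant, and so is each component of the intersection of two invariant strata. We write $\Sigma(p)$ for the smallest invariant stratum containing $p$, and $\cN_q$ for the union of the invariant strata that do not contain $q$.
\end{defn}

Without cleanness, a corner can be invariant although none of the faces through it is. The next definition introduces the two ingredients of our bounds.

\begin{defn}[The measure $\mu$ and the function $h$]\label{defn:mu}
Fix a smooth positive density $dV_\Sigma$ on each stratum (a unit mass if $\Sigma$ is a point), and let $d\lambda:=\sum_\Sigma\one_{Z_\Sigma}\,dV_\Sigma$. For $q\in P$ and $0<t\leq1$, with all functions evaluated at $q$, set
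\begin{align}
\Theta_{i,K}(\sigma)&:=b_i+\sigma|Lb_i|+\sigma\sum_{j\in K}|V_jb_i|,\label{eq:Theta}\\
W_t(q)&:=\int_{\{s_i>x_i,\ i\in I(q)\}}\ \prod_{i\in I(q)}\gamma_i(s)\,\frac{ds_i}{s_i^2},\qquad
\gamma_i(s):=\begin{cases}\Theta_{i,\{j\in I(q):\,s_j>s_i\}}(s_i),&s_i<t,\\ 1,&s_i\geq t,\end{cases}\label{eq:W}
\end{align}
with $W_t(q)=1$ if $I(q)$ is empty. We define
\begin{equation}\label{eq:mu_h}
d\mu(q):=W_1(q)\prod_{i\in I(q)}x_i(q)^{b_i(q)}\,d\lambda(q),\qquad
h(p,q):=\sum_U\chi_U(p)\sum_{K}x_K(p),
\end{equation}
where the inner sum is over the sets $K\subset\{1,\ldots,\eta\}$ such that $x_K$ vanishes identically on $\cN_q\cap U$.
\end{defn}

The function $h(\cdot,q)$ is smooth, and its zero set is $\cN_q$. Hence $h(p,q)>0$ if and only if $q\in\Sigma(p)$. In the language of genetics, $s_i$ is the age of the largest family of type $i$ in the final population. It descends from the initial population if $s_i\geq t$. Otherwise it was founded by a mutation, at a rate $\gamma_i$ that depends on which other families were already present.

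Our main result is the following.

\begin{thm}[Transition probabilities]\label{thm:main}
Suppose that $L$ satisfies Assumption \ref{assump}. Then $\mu$ is finite, and for all $0<t_1<t_2$ there is a positive constant $C$ such that
\begin{equation}\label{eq:main}
C^{-1}h(p,q)\,d\mu(q)\leq\Gamma(t,p,dq)\leq C\,h(p,q)\,d\mu(q),\qquad\forall\,t\in[t_1,t_2],\quad\forall\,p\in P,
\end{equation}
as measures on $P$.
\end{thm}

\begin{cor}[Decomposition along the strata]\label{cor:decomp}
For all $t>0$ and $p\in P$ we have
\begin{equation}\label{eq:decomp}
\Gamma(t,p,dq)=\sum_{\Sigma\subset\Sigma(p)}k^\Sigma(t,p,q)\,\one_{Z_\Sigma}(q)\,dV_\Sigma(q),
\end{equation}
with $k^\Sigma(t,p,\cdot)>0$ almost everywhere on $Z_\Sigma$. Almost surely, the process spends zero time in $\{q\in H_j:B_j(q)>0\}$. When started in $\Int P$, it spends a positive expected time in $\Int H_j$ if and only if the zero set of $B_j$ has positive measure in $H_j$.
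\end{cor}

\begin{rmk}[Three special cases]\label{rmk:examples}
(i) If $L$ is clean, then $Z_\Sigma$ is $\Int\Sigma$ when $L$ is tangent to $\Sigma$, and is empty otherwise. Corollary \ref{cor:decomp} then reduces to \cite[Theorem 1.11 and Corollary 1.13]{EP19}. In this case $d\mu\asymp\prod_{j\notin I^T}x_j^{b_j-1}\,d\lambda$.

(ii) If $P$ has a single face $H$, then
$$
d\mu\asymp\Big(b+x+|Lb|\,x\log\frac1x\Big)x^{b-1}\,dV_P+\one_{\{B=0\}}\,dV_H.
$$
Thus a zero set of positive measure is charged even if it is nowhere dense. If $B\not\equiv0$, then paths that lie on it re-enter the interior with positive probability, as anticipated in \cite[\S1]{EP19}. For an operator equal to $x\pa_x^2+y^2\pa_x+\pa_y^2$ near the origin, the logarithm dominates on $\{y^2<x\}$. So the bound $(b+x)x^{b-1}$, which the constant-coefficient kernels suggest, is false.

(iii) Suppose that $L=x_1\pa_{x_1}^2+x_2\pa_{x_2}^2+x_2\pa_{x_1}+x_1\pa_{x_2}$ near a corner. This is the example given in \cite[Remark 1.14]{EP19} to show that the arguments there need cleanness. Near the corner, Definition \ref{defn:mu} gives
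$$
d\mu\asymp\delta_0+\Big(\frac{x_1}{x_2}+\frac{x_2}{x_1}+\log\frac1{x_1x_2}\Big)x_1^{x_2}x_2^{x_1}\,dx_1dx_2,\qquad h(p,q)\asymp x_1(p)+x_2(p)\quad(q\neq0).
$$
\end{rmk}

We deduce Theorem \ref{thm:main} from bounds for small times. Let
\begin{equation}\label{eq:mu_t}
v_q(t):=t^{N/2}\prod_{j=1}^\eta\big(t+x_j(q)\big)^{b_j(q)-1/2},\qquad
d\mu_t(q):=\frac{W_t(q)}{v_q(t)}\prod_{i\in I(q)}x_i(q)^{b_i(q)}\,d\lambda(q),
\end{equation}
and let $\underline b_j(t,p)$ be the minimum of $b_j$ on $\{\rho(\cdot,p)^2\leq t\}$.

\begin{thm}[Gaussian bounds]\label{thm:Gauss}
Suppose that $L$ satisfies Assumption \ref{assump}. There are positive constants $t_0,c,C$ such that, for all $0<t\leq t_0$ and $p\in P$,
\begin{equation}\label{eq:Gauss}
c\,\Pi^-e^{-C\rho(p,q)^2/t}\,d\mu_t(q)\leq\Gamma(t,p,dq)\leq C\,\Pi^+e^{-c\rho(p,q)^2/t}\,d\mu_t(q),
\end{equation}
where
$$
\Pi^-:=\prod_{j=1}^\eta\frac{x_j(p)+t\,\underline b_j(t,p)}{x_j(p)+t},\qquad
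\Pi^+:=\prod_{j\in I(q)\cap I^T}\frac{x_j(p)}{x_j(p)+t}.
$$
If every intersection of faces is connected, as in a simplex, then the product defining $\Pi^-$ may be restricted to $j\in I(q)$.
\end{thm}

\begin{rmk}[Sharpness for small times]
The factors $\Pi^\pm$ are comparable whenever $x_j(p)/t+\underline b_j(t,p)$ is bounded below for all $j$. They are comparable for all $p$ and $q$ if the weights are positive, and also if $L$ is clean and the intersections of faces are connected. They can differ when $p$ is close to a zero of a weight that does not vanish identically. For such $p$ we obtain matching bounds at fixed times, by Theorem \ref{thm:main}, but not uniformly as $t\to0$. We do not optimize the constants in the exponentials.
\end{rmk}

Epstein and Pop point out that the null space of $L$ and the stationary measures are not understood without cleanness. Theorem \ref{thm:main} determines both.

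\begin{cor}[Stationary measures and null space]\label{cor:ergodic}
Let $\Sigma_1,\ldots,\Sigma_d$ be the minimal invariant strata. Each $\Sigma_a$ carries a unique stationary probability measure $\pi_a$, and $\pi_a\asymp\mu|_{\Sigma_a}$. The functions $u_a(p):=\lim_{t\to\infty}\Gamma(t,p,\Sigma_a)$ are smooth and form a basis of the null space of $L$ in $C^2(P)$. There are positive constants $c,C$ such that
\begin{equation}\label{eq:TV}
\Big\|\Gamma(t,p,\cdot)-\sum_{a=1}^du_a(p)\pi_a\Big\|_{TV}\leq Ce^{-ct},\qquad\forall\,t>0,\quad\forall\,p\in P.
\end{equation}
In particular, every stationary probability measure is a convex combination of the $\pi_a$.
\end{cor}

\subsection{Comparison with previous research}
Existence, uniqueness and regularity in the backward variables are known for all non-negative weights \cite{EM13,Pop17}; see \cite{ABBP,BP} for related uniqueness theorems. The results on the forward variables that we know of all require cleanness, or more.

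Shimakura \cite{Shimakura} computed the transition probabilities of the Wright--Fisher diffusion with constant weights. Chen and Stroock \cite{CS} analyzed the one-dimensional kernel with zero weights. For constant positive weights on the simplex, Nowak, Sj\"ogren and Szarek \cite{NSS} and Hanrahan \cite{Hanrahan} proved two-sided bounds with the exact constant in the exponential. For those operators their bounds are finer than \eqref{eq:Gauss}.

For variable, strictly positive weights, Epstein and Mazzeo \cite{EM16} proved Gaussian upper bounds, and lower bounds in some cases. The clean case is treated by Epstein and Pop in \cite{EPboundary,EP19}, which are the closest works to ours. They also study hitting distributions and the smoothness of the kernel in the forward variables, which we do not address. The null space of a clean operator is described in \cite{EM13}. Convergence to equilibrium for two-dimensional operators of mixed type is studied in \cite{BCW}. To our knowledge, the two-sided bounds \eqref{eq:Gauss} on all strata are new even for clean operators with variable coefficients.

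The approach of \cite{EM16,EP19} rests on a bilinear form in a weighted $L^2$ space, and its G\r{a}rding inequality can fail without cleanness. We work only with the backward equation, and we estimate the mass of small balls. Several of our tools are borrowed. Conjugation by $x_K$, which raises a weight by $2$, is used for tangent faces in \cite{Shimakura,EW,EPboundary}. For a non-zero weight it produces a positive source term, and the resulting identity (Lemma \ref{lem:bias}) is an analytic form of the spine decompositions of branching diffusions \cite{PY,Evans,KP}. Gaussian barriers are classical, and the subsolution in Lemma \ref{lem:crude} is of the kind used by Krylov and Safonov \cite{KS}. Lemma \ref{lem:Taylor} is a variant of Glaeser's inequality \cite{Glaeser}.

\subsection{Outline of the article}
In \S\ref{sec:bias} we expand $x_I\,\Gamma(t,p,\cdot)$ into finitely many positive terms, each a composition of Kimura semigroups and multiplications by weights. In \S\ref{sec:balls} we estimate the mass that one such semigroup gives to a small ball. In \S\ref{sec:weights} we insert a weight into these estimates. We assemble the expansion and prove Theorem \ref{thm:Gauss} in \S\ref{sec:Gauss}. Theorem \ref{thm:main} and its corollaries are proved in \S\ref{sec:main}.

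\subsection{Notation}
The constants $c,C>0$, and those implicit in $\asymp$ and $O(\cdot)$, depend on $L$, on the choices fixed above, and on parameters such as $A$ and $R$ that appear in the statement at hand. They do not depend on points or on time scales. The constant $t_0\leq1$ is small, and may depend on the same parameters. It is decreased finitely many times.

When a center $q$ is fixed, we write
$$
x_j':=x_j(q),\qquad\rho:=\rho(\cdot,q),\qquad D_s=D_s(q):=\{\rho^2\leq s\},\qquad G^A_s:=e^{-\rho^2/(As)},
$$
and $v$, $\Theta_{i,K}$ and $W_t$ are evaluated at $q$. Note that $D_s$ has radius $\sqrt s$.

\section{Size-biasing and invariant strata}\label{sec:bias}

We first record the local form of the operators that we use and the results that we quote. We then derive the expansion on which the article is based.

\subsection{The operators \texorpdfstring{$L^K$}{LK}}
For $K\subset\{1,\ldots,\eta\}$, let
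$$
L^K:=L+2\sum_{j\in K}V_j,\qquad b_j^K:=b_j+2\cdot\one_K(j).
$$
In a box $U$ we number the faces so that $H_1,\ldots,H_n$ pass through the origin. The boxes are chosen so that the other functions $x_j$ are bounded below on $U$, and so that the concentric boxes of half the size still cover $P$. Given a center $q$, we always work in a box whose concentric half contains $q$.

Call a vector field \emph{tangent} if it is a smooth combination of the fields $x_j\pa_{x_j}$ and $\pa_{y_l}$. Then $V_j-\pa_{x_j}$ is tangent for $j\leq n$, and $V_j$ is tangent for $j>n$. Let $\nu,\nu'$ index all $N$ coordinates, and put $\varpi_\nu=\sqrt{x_j}$ for the coordinate $x_j$ and $\varpi_\nu=1$ for a coordinate $y_l$. By \eqref{eq:L},
\begin{equation}\label{eq:local}
L^K=\sum_{\nu,\nu'}\sA_{\nu\nu'}\varpi_\nu\varpi_{\nu'}\pa_\nu\pa_{\nu'}+\sum_{j\leq n}b_j^K\pa_{x_j}+Y,\qquad\sA_{j\nu}=\delta_{j\nu}+O(\sqrt{x_j}),
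\end{equation}
where $Y$ is tangent and the symmetric matrix $\sA$ is Lipschitz in $(\sqrt x,y)$. The boxes are taken so small that $\sA$ is uniformly positive definite. Then $\rho$ is comparable on $U$ to the Euclidean distance in the variables $(\sqrt x,y)$. By compactness, two points of a stratum are joined within it by a path of length at most $C$ times their distance. We also have
\begin{equation}\label{eq:xj}
s+x_j(w)\leq C\big(s+x_j(q)\big)\big(1+\rho(w,q)^2/s\big),\qquad\forall\,w,q\in P,\quad\forall\,s>0.
\end{equation}

Each $L^K$ satisfies Assumption \ref{assump}, with weights $b^K_j|_{H_j}$. We denote its semigroup by $T^K_t$, and we write $T_t:=T_t^\emptyset$. We quote two results, both valid for arbitrary non-negative weights.
\begin{enumerate}
\item[(F1)] The semigroup $T^K_t$ is the Feller semigroup of the continuous strong Markov process that solves the martingale problem for $L^K$. For $f\in C^\infty(P)$, the function $T^K_tf$ belongs to $C^\infty([0,\infty)\times P)$ and solves $u_t=L^Ku$. See \cite[Theorem 10.0.2]{EM13} and \cite[Theorem 1.3 and Corollary 1.4]{EP19}.
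\item[(F2)] For $t>0$ and $l\geq0$ there is a constant $C(t,l)$ such that $\|T^K_tf\|_{C^l(P)}\leq C(t,l)\sup|f|$ for all smooth $f$. This is the local Schauder estimate of Pop \cite[Theorem 1.1]{Pop17}, applied in finitely many small rescaled charts.
\end{enumerate}
By the Arzel\`a--Ascoli and monotone class theorems, (F2) extends to bounded Borel functions $f$. In particular, $T^K_tf(p)$ is then continuous on $(0,\infty)\times P$.

\begin{lem}[Invariance]\label{lem:inv}
If $\Sigma$ is invariant and $p\in\Sigma$, then $\Gamma(t,p,\Sigma)=1$ for all $t\geq0$.
\end{lem}

\begin{proof}
Let $f$ be smooth, positive off $\Sigma$, and equal to $\sum_{j\notin K(\Sigma)}x_j$ near $\Sigma$. The smooth function $Lf$ vanishes on $\Sigma$, so $Lf\leq Cf$. Hence $T_tf(p)\leq e^{Ct}f(p)=0$.
\end{proof}

\subsection{The expansion}

\begin{lem}[Size-biasing]\label{lem:bias}
Let $K$ and $K'$ be disjoint, and let $f\geq0$ be Borel. Then, up to factors $e^{\pm Ct}$,
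\begin{equation}\label{eq:bias}
T^K_t(x_{K'}f)\asymp x_{K'}T^{K\cup K'}_tf+\sum_{i\in K'}\int_0^tT^K_{t-s}\big(x_{K'\setminus\{i\}}\,b_i\,T_s^{K\cup K'}f\big)\,ds.
\end{equation}
\end{lem}

\begin{proof}
At each point both sides are finite measures applied to $f$, so we may assume that $f$ is smooth. For $i\in K'$ the function $L^Kx_i-b_i$ is a smooth multiple of $x_i$. For $i\neq j$ the function $\langle\nabla x_i,\nabla x_j\rangle$ is a smooth multiple of $x_ix_j$. The product rule gives
$$
L^K(x_{K'}u)=x_{K'}\big(L^{K\cup K'}u+gu\big)+\sum_{i\in K'}x_{K'\setminus\{i\}}b_iu,
$$
with $g$ smooth. Let $F(s):=T^K_{t-s}(x_{K'}T_s^{K\cup K'}f)\geq0$, and let $S(s)\geq0$ be the sum of the integrands in \eqref{eq:bias}. By (F1), $|F'+S|\leq CF$. Gronwall's inequality compares $F(0)$ with $F(t)+\int_0^tS$, which is \eqref{eq:bias}.
\end{proof}

A \emph{chain} in a set $I$ is a list of $k\geq0$ distinct elements $i_1,\ldots,i_k$ of $I$. We attach to it the sets
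$$
K_0:=I\setminus\{i_1,\ldots,i_k\},\qquad K_a:=K_0\cup\{i_1,\ldots,i_a\}.
$$
Repeated use of \eqref{eq:bias} with $K=\emptyset$ gives
\begin{equation}\label{eq:chain}
T_t(x_If)\asymp\sum_{\text{chains in }I}x_{K_0}\int_{t>s_1>\cdots>s_k>0}T^{K_0}_{t-s_1}\,b_{i_1}\,T^{K_1}_{s_1-s_2}\,b_{i_2}\cdots b_{i_k}\,T^{I}_{s_k}f\,ds,
\end{equation}
where each $b_i$ acts by multiplication. Keeping only the empty chain, we have
\begin{equation}\label{eq:empty}
T_t(x_If)\geq e^{-Ct}x_I\,T^I_tf.
\end{equation}

\section{The mass of a small ball}\label{sec:balls}

We fix a center $q$, and we put
$$
v^K(s):=v(s)\prod_{j\in K}(s+x_j')^2=s^{N/2}\prod_j(s+x_j')^{b_j^K(q)-1/2}.
$$
Note that $(\sigma/s)^C\leq v^K(\sigma)/v^K(s)\leq(s/\sigma)^C$ for $\sigma\leq s$. This section is devoted to the following two estimates.

\begin{prop}[Upper bound]\label{prop:upper}
For each $A\geq1$ there is $A'$ such that
$$
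T^K_{s-\sigma}G^A_\sigma\leq C\,\frac{v^K(\sigma)}{v^K(s)}\,G^{A'}_s,\qquad\forall\,0<\sigma\leq s\leq t_0.
$$
\end{prop}

\begin{prop}[Lower bound]\label{prop:lower}
There is a constant $M_0$ with the following property. If $R\geq1$, $0<2\sigma\leq s\leq t_0$, and $x_j'\leq\sigma/M_0$ for all $j\notin K$, then
\begin{equation}\label{eq:lower}
T^K_{s-\sigma}\one_{D_\sigma}\geq c\,\frac{v^K(\sigma)}{v^K(s)}\quad\hbox{on }D_{Rs}.
\end{equation}
\end{prop}

The proofs use three lemmas. The first two concern scales below the distance from $q$ to the faces that do not contain it. Let
$$
J:=\{j:x_j'=0\},\qquad\ell:=\min\big(\{1\}\cup\{x'_j:j\notin J\}\big),\qquad\alpha:=\frac{N-|J|}2+\sum_{j\in J}b_j^K(q).
$$

\begin{lem}[A radial function]\label{lem:radial}
There is $\phi=\phi_q\in C^\infty(P)$, independent of $K$, such that
\begin{gather}
\phi\asymp\rho^2,\qquad|\nabla\phi|^2\leq C\phi,\qquad|L^K\phi|\leq C,\label{eq:phi1}\\
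\big||\nabla\phi|^2-\phi\big|\leq C\phi\sqrt{\phi/\ell},\qquad|L^K\phi-\alpha|\leq C\sqrt{\phi/\ell}.\label{eq:phi2}
\end{gather}
\end{lem}

\begin{proof}
To the $N-|J|$ coordinates other than $x_j$, $j\in J$, we attach the functions
$$
\zeta_j:=(x_j-x_j')\sqrt{2/(x_j+x_j')},\qquad\zeta_l:=y_l-y_l(q).
$$
We have $|\zeta_j|\asymp|\sqrt{x_j}-\sqrt{x'_j}|$ and $|L^K\zeta_j|\leq C(x_j+x_j')^{-1/2}$. Moreover, $\sqrt{x_j}\,\pa_{x_j}\zeta_j$ is a bounded Lipschitz function of $\sqrt{x_j/x_j'}$ that equals $1$ at $x_j=x_j'$. By \eqref{eq:local}, the products $\langle\nabla\zeta_\nu,\nabla\zeta_{\nu'}\rangle$ are therefore bounded, and
$$
\langle\nabla\zeta_\nu,\nabla\zeta_{\nu'}\rangle=\sA_{\nu\nu'}(q)+O(\rho/\sqrt\ell).
$$
For distinct $j,j'\in J$ we have $|\nabla x_j|^2=x_j+O(x_j^2)$, $\langle\nabla x_j,\nabla x_{j'}\rangle=O(x_jx_{j'})$, $\langle\nabla x_j,\nabla\zeta_\nu\rangle=O(x_j)$, and $L^Kx_j=b_j^K(q)+O(\rho)$.

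Let $\sM$ be the inverse of the submatrix of $\sA(q)$ with indices outside $J$, and set
$$
\phi_0:=\sum_{j\in J}x_j+\tfrac14\,\zeta\cdot\sM\zeta.
$$
Then $\phi_0\asymp\rho^2$, $|\nabla\phi_0|^2\leq C\phi_0$, and $|\nabla\phi_0|^2=\phi_0+O(\rho^3/\sqrt\ell)$. Also,
$$
L^K\phi_0=\sum_{j\in J}L^Kx_j+\tfrac12\sum_{\nu,\nu'}\sM_{\nu\nu'}\langle\nabla\zeta_\nu,\nabla\zeta_{\nu'}\rangle+\tfrac12\sum_\nu(\sM\zeta)_\nu L^K\zeta_\nu=\alpha+O(\rho/\sqrt\ell).
$$
By \eqref{eq:local}, $\sM_{j\nu}=\delta_{j\nu}+O(\sqrt{x_j'})$. Hence $|(\sM\zeta)_j|\leq C(x_j+x_j')^{1/2}$, and $L^K\phi_0$ is bounded.

Finally, let $\phi:=\chi\phi_0+1-\chi$, where $\chi$ is a fixed cutoff supported in the box and equal to $1$ near the closed half box. Where $\chi\neq1$ we have $\phi\asymp1$, and there \eqref{eq:phi2} follows from \eqref{eq:phi1}.
\end{proof}

By \eqref{eq:phi1}, $L^K\phi^k\leq C_k\phi^{k-1}$ for all integers $k\geq1$. Induction and H\"older's inequality give the moment bounds
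\begin{equation}\label{eq:moments}
T^K_\tau\rho^{\beta}\leq C_\beta(\rho^2+\tau)^{\beta/2},\qquad\forall\,\beta,\tau\geq0.
\end{equation}

\begin{lem}[Barriers]\label{lem:barrier}
There are positive constants $A_0,R_0,c_0$ such that the following hold.
\begin{enumerate}
\item[(i)] If $A\geq A_0$ and $0<\sigma\leq s\leq\ell$, then $T^K_{s-\sigma}e^{-\phi/(A\sigma)}\leq C(\sigma/s)^\alpha e^{-\phi/(As)}$.
\item[(ii)] If $0<\sigma\leq s\leq c_0\ell$, then $T^K_{s-\sigma}\one_{\{\phi\leq R_0\sigma\}}\geq c(\sigma/s)^\alpha$ on $\{\phi\leq s\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $z:=\phi/s$, $u:=s^{-\alpha}e^{-z}$, $\Phi:=s^{-\alpha}e^{-z/A}$, and $\cH:=s(\pa_s-L^K)$. If $F$ is smooth and $\cH F\geq0$, then $T^K_{s-\sigma}F(\sigma)\leq F(s)$, by (F1). The reverse inequality holds if $\cH F\leq0$. For $A_0\geq2$ large, Lemma \ref{lem:radial} gives
\begin{align*}
|\cH u|&=\Big|L^K\phi-\alpha+\frac{\phi-|\nabla\phi|^2}s\Big|\,u\leq C\sqrt{s/\ell}\,(z^{1/2}+z^{3/2})\,u\leq C_1\sqrt{s/\ell}\;\Phi,\\
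\cH\Phi&=\Big(\frac{L^K\phi+z}A-\alpha-\frac{|\nabla\phi|^2}{A^2s}\Big)\Phi\geq\Big(\frac z{2A}-C\Big)\Phi.
\end{align*}
On any bounded range of $z$ we have $\Phi\leq Cu$. Thus there is $C_2=C_2(A)$ such that
$$
\cH(\eps\Phi)\geq\eps(\Phi-C_2u)\quad\hbox{for every function }\eps(s)>0\hbox{ with }s\eps'\geq-\eps/2.
$$

For (i), define $g$ and $\eps$ on $[\sigma,\ell]$ by
$$
\eps=\sqrt{\sigma/s}+C_1g\sqrt{s/\ell},\qquad sg'=C_2\eps,\qquad g(\sigma)=0.
$$
Then $g$ is increasing, so $s\eps'\geq-\eps/2$. Gronwall's inequality gives $g\leq2C_2e^{2C_1C_2}$. The function $F:=gu+\eps\Phi$ satisfies $\cH F\geq0$, $F(\sigma)=\Phi(\sigma)$ and $F\leq C\Phi$. This proves (i).

For (ii), take $A=A_0$ and
$$
\eps=\eps_0\sqrt{\sigma/s}+C_1\sqrt{s/\ell},\qquad sg'=-C_2\eps,\qquad g(\sigma)=1.
$$
If $\eps_0$ and $c_0$ are small, then $1/2\leq g\leq1$ and $\eps\leq1/(4e)$ on $[\sigma,c_0\ell]$. The function $F:=gu-\eps\Phi$ satisfies $\cH F\leq0$, and $F(s)\geq s^{-\alpha}/(4e)$ where $z\leq1$. Choose $R_0$ so that $e^{-z}\leq\eps_0e^{-z/A}$ for $z\geq R_0$. Then $F(\sigma)\leq\sigma^{-\alpha}\one_{\{\phi\leq R_0\sigma\}}$, and (ii) follows.
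\end{proof}

The third lemma crosses a bounded range of scales.

\begin{lem}[Comparable scales]\label{lem:crude}
If $R\geq1$, $I(q)\subset K$ and $0<\tau\leq t_0$, then $T^K_\tau\one_{D_{\tau/R}}\geq c$ on $D_{R\tau}$.
\end{lem}

\begin{proof}
In the box, let $\psi:=\sum_{j\leq n}(\sqrt{x_j}-\sqrt{x_j'})^2+|y-y(q)|^2\asymp\rho^2$. This function is smooth on $\{x_K>0\}$. There $|\nabla\psi|^2\geq c\psi$, and
$$
L^K\psi=\sum_{j\leq n}\big(\tfrac12-b_j^K\big)\sqrt{x_j'/x_j}+O(1)\leq C,
$$
because $b_j^K\geq2$ whenever $x_j'>0$. Choose $R'$ so that $\{\psi\leq\tau/R'\}\subset D_{\tau/R}$ and $D_{R\tau}\subset\{\psi\leq R'\tau/2\}$. For $0\leq s\leq\tau$, set
$$
r(s):=\tau/R'+R's,\qquad z:=(1-\psi/r)_+,\qquad F(s):=(r(0)/r)^\beta z^3.
$$
For small $t_0$ the function $F$ is supported in the box. On $\{x_K>0\}$ we have
$$
(\pa_s-L^K)F\leq(r(0)/r)^\beta r^{-1}\big[-\beta R'z^3+(3R'+C)z^2-cz(1-z)\big]\leq0,
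$$
provided that $\beta$ is large. For $j\in K$ we have $L^K\log x_j=(b_j+1)/x_j+O(1)\geq-C$, so the process started in $\{x_K>0\}$ never leaves this set. It\^o's formula gives $T^K_\tau F(0)\geq F(\tau)$ there. Both sides are continuous, so the inequality holds on $P$. It remains to note that $F(0)\leq\one_{D_{\tau/R}}$, and that $F(\tau)\geq c$ on $D_{R\tau}$.
\end{proof}

We pass between scales by moving the center. Let $a\leq t_0$, and let $\hat q$ be obtained from $q$ by setting to zero some of the coordinates with $x_j'\leq a$. Then $b_j(\hat q)-b_j(q)=O(a)$, and $a|\log a|\leq1$. Hence
\begin{equation}\label{eq:project}
\rho(q,\hat q)^2\leq Ca,\qquad v^K_{\hat q}(s)\asymp v^K_q(s)\quad\hbox{for }a\leq s\leq1.
\end{equation}
Writing $\hat\ell,\hat\alpha$ for the values of $\ell,\alpha$ at $\hat q$, we deduce that
\begin{equation}\label{eq:power}
v^K_q(\sigma)/v^K_q(s)\asymp(\sigma/s)^{\hat\alpha}\quad\hbox{for }a\leq\sigma\leq s\leq\hat\ell.
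\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
The numbers $x_j'$ cut $[\sigma,s]$ into at most $\eta+1$ intervals. By the semigroup property, it suffices to treat one of them, $[a,a']$. Let $\hat q$ be obtained by setting to zero all coordinates with $x_j'\leq a$, so that $\hat\ell\geq a'$. By \eqref{eq:phi1} and \eqref{eq:project}, there are $A_1\geq A_0$ and $A_2$ such that
$$
G^A_r\leq Ce^{-\phi_{\hat q}/(A_1r)}\leq CG^{A_2}_r,\qquad\forall\,r\geq a.
$$
Now apply Lemma \ref{lem:barrier}(i) at $\hat q$, together with \eqref{eq:power}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
First set to zero the coordinates $x_j'$, $j\notin K$. If $M_0$ is large, the new center $\hat q$ satisfies $D_{\sigma/4}(\hat q)\subset D_\sigma(q)$. Replacing $(\sigma,s,R)$ by $(\sigma/4,s-3\sigma/4,8R)$ and using \eqref{eq:project}, we reduce to the case $I(q)\subset K$.

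Let $M_1$ be a large constant. Call an interval $[a,a']$ \emph{regular} if no $x_j'$ lies in $(a/M_1,M_1a')$. Cut $[\sigma,s]$ into intervals with $2\leq a'/a\leq4$. The number of irregular ones is bounded. After merging adjacent regular intervals, we have a bounded number of intervals, each of which is regular or has $a'/a\leq4$. By the semigroup property, it suffices to prove \eqref{eq:lower} with $(\sigma,s)=(a,a')$ for each of them. When $a'/a\leq4$, this follows from Lemma \ref{lem:crude}.

For a regular interval, let $\hat q$ be obtained by setting to zero the coordinates with $x_j'\leq a/M_1$. Put $\sigma':=a/M_1$ and $s':=a'/4$. For $M_1$ large and $t_0$ small we have $\sigma'\leq s'\leq c_0\hat\ell$, $a'\leq\hat\ell$, and
$$
\{\phi_{\hat q}\leq R_0\sigma'\}\subset D_a(q),\qquad D_{ca'}(q)\subset\{\phi_{\hat q}\leq s'\}.
$$
Lemma \ref{lem:barrier}(ii) and \eqref{eq:power} give $T^K_{s'-\sigma'}\one_{D_a}\geq c\,v^K(a)/v^K(a')$ on $D_{ca'}$. The remaining time $a'-a-s'+\sigma'$ lies in $[a'/4,a']$. By Lemma \ref{lem:crude}, in this time the process moves from any point of $D_{Ra'}$ into $D_{ca'}$ with probability bounded below.
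\end{proof}

\begin{cor}[Motion along a stratum]\label{cor:travel}
Let $\Sigma$ be a stratum, $K=K(\Sigma)$, and $q\in\Sigma$.
\begin{enumerate}
\item[(i)] If $w\in\Sigma$, $t>0$, and $O$ is a neighborhood of $q$, then $T^K_t\one_O(w)>0$.
\item[(ii)] If $R\geq1$, $t\leq t_0$ and $\rho(w,\Sigma)^2\leq Rt$, then $T^K_t\one_{D_{t/R}(q)}(w)\geq c\,e^{-C\rho(w,q)^2/t}$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $w\in\Sigma$. Take an integer $k\geq C\rho(w,q)^2/t$ such that $\sigma:=t/k\leq t_0$. There are points $w=q_0,\ldots,q_k=q$ of $\Sigma$ with $\rho(q_{l-1},q_l)^2\leq\sigma$, and $I(q_l)\subset K$. Applying Lemma \ref{lem:crude} with $R=4$ at each $q_l$, we get
$$
T^K_t\one_{D_\sigma(q)}\geq c^k\quad\hbox{on }D_\sigma(w).
$$
For large $k$ this gives (i). For (ii), let $\hat w\in\Sigma$ be nearest to $w$. Use the last inequality with $(\hat w,t/2)$ in place of $(w,t)$, and with $k\geq R$ of order $1+\rho(w,q)^2/t$. By Proposition \ref{prop:lower}, the process moves from $w$ into $D_\sigma(\hat w)$ in the first half of the time with probability at least $ck^{-C}$.
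\end{proof}

\section{The effect of a weight}\label{sec:weights}

We now estimate the factors $T^Kb_i$ in \eqref{eq:chain}. Since these estimates are integrated against $\sigma^{-2}d\sigma$, we can afford errors of size
\begin{equation}\label{eq:e}
e(\sigma):=\sigma^{3/2}+\sum_{j:\,x_j'\leq\sigma}x_j',\qquad\hbox{for which}\quad\int_0^1e(\sigma)\,\frac{d\sigma}{\sigma^2}\leq2+\eta.
\end{equation}

\begin{prop}[Weighted bounds]\label{prop:weight}
Let $1\leq i\leq\eta$ and $0<\sigma\leq s\leq t_0$.
\begin{enumerate}
\item[(i)] For each $A\geq1$ there is $A'$ such that
$$
T^K_{s-\sigma}(b_iG^A_\sigma)\leq C\Big(\Theta_{i,K}(\sigma)+\sigma^{3/2}+\frac{\sigma^2}s\Big)\frac{v^K(\sigma)}{v^K(s)}\,G_s^{A'}.
$$
\item[(ii)] There are constants $M\geq4$ and $C_*$ such that the following holds for every sufficiently large $R_1$. If $M\sigma\leq s$ and $x_j'\leq\sigma/M$ for all $j\notin K$, then
$$
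T^K_{s-\sigma}(b_i\one_{D_{R_1\sigma}})\geq c\,\big(\Theta_{i,K}(\sigma)-C_*e(\sigma)\big)_+\frac{v^K(\sigma)}{v^K(s)}\quad\hbox{on }D_{R_1s}.
$$
\end{enumerate}
\end{prop}

The proof relies on the fact that the terms of the Taylor expansion of a non-negative function cannot cancel. In the rest of this section we write
$$
b:=b_i,\qquad\Theta^*:=\Theta_{i,K}(\sigma)+\sigma^{3/2},\qquad z:=\rho^2/\sigma,\qquad p_j:=\pa_{x_j}b(q),\qquad J':=\{j\notin K:x_j'<\sigma\}.
$$

\begin{lem}[Taylor expansion of a weight]\label{lem:Taylor}
For $\sigma\leq t_0$ we have
\begin{gather}
\sigma p_j\geq-C\Theta^*,\qquad\sigma b_j(q)|p_j|\leq C\Theta^*,\qquad\forall\,j\in J',\label{eq:T1}\\
\Big|b-b(q)-\sum_{j\in J'}p_j(x_j-x_j')\Big|\leq C\Theta^*(\sqrt z+z^2)\quad\hbox{on }P,\label{eq:T2}\\
\sigma L^Kb(q)\geq c\,\Theta^*-C\big(b(q)+\sigma^{3/2}\big).\label{eq:T3}
\end{gather}
\end{lem}

\begin{proof}
Let $J_\sigma:=\{j:x_j'<\sigma\}$ and $b^*:=b(q)+\sigma^{3/2}$. Let $\xi$ consist of the variables $(x_j-x_j')/\sqrt{x_j'}$, for $j\leq n$ outside $J_\sigma$, and $y-y(q)$. Let $g$ and $\sH$ be the gradient and the Hessian of $b$ at $q$ in these variables. Both are bounded. In the box we have
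$$
|\xi|\leq C\sqrt\sigma(\sqrt z+z),\qquad|x_j-x_j'|\leq C\sigma(\sqrt z+z)\quad(j\in J_\sigma).
$$
Taylor's formula gives
\begin{equation}\label{eq:Taylor}
b=b(q)+\sum_{j\in J_\sigma}p_j(x_j-x_j')+g\cdot\xi+\tfrac12\xi\cdot\sH\xi+O\big(\sigma^{3/2}(\sqrt z+z^2)\big).
\end{equation}

We use $b\geq0$ at two kinds of points. Increasing one coordinate of $q$ by $\sigma$ gives $\sigma p_j\geq-Cb^*$ for all $j\leq n$. Next, keep the coordinates in $J_\sigma$ fixed and take $\xi=\pm\sqrt\sigma\theta$ with $|\theta|\leq1$. These points lie in the box, since $x_j'\geq\sigma$ for $j\notin J_\sigma$. We obtain $\sqrt\sigma|g\cdot\theta|\leq\frac\sigma2\theta\cdot\sH\theta+Cb^*$. Therefore
\begin{equation}\label{eq:gH}
\sigma\sH\geq-Cb^*\,\mathrm{Id},\qquad\sqrt\sigma|g|\leq C(b^*+\sigma\|\sH\|).
\end{equation}
In particular $\sigma|g|\leq Cb^*$, and so $\sigma|Yb(q)|\leq Cb^*$ for each fixed tangent vector field $Y$.

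Let $\sA'$ be the submatrix of $\sA(q)$ with indices outside $J_\sigma$. By \eqref{eq:local},
$$
\sigma L^Kb(q)=\sigma\tr(\sA'\sH)+\sigma\sum_{j\leq n}b_j^K(q)p_j+O(b^*).
$$
Since $\sA'$ is uniformly positive definite, the lower bounds for $\sH$ and $p_j$ imply that
\begin{equation}\label{eq:S}
cS_K-Cb^*\leq\sigma L^Kb(q)\leq CS_K,\qquad S_K:=b^*+\sigma\|\sH\|+\sigma\sum_{j\leq n}b_j^K(q)|p_j|.
\end{equation}
In particular, $S_\emptyset\asymp b^*+\sigma|Lb(q)|$. Also, $\sigma V_jb(q)$ equals $\sigma p_j+O(b^*)$ for $j\leq n$, and is $O(b^*)$ for $j>n$. Hence $S_K\asymp\Theta^*$.

Now \eqref{eq:T1} is clear, and \eqref{eq:T3} follows from \eqref{eq:S}. In the box, \eqref{eq:T2} follows from \eqref{eq:Taylor} and \eqref{eq:gH}, because $\sigma|p_j|\leq S_K$ for $j\in J_\sigma\cap K$. Outside the box we have $\Theta^*z^2\geq c$, and \eqref{eq:T2} is trivial.
\end{proof}

From \eqref{eq:T1} and \eqref{eq:T2} we get
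\begin{equation}\label{eq:b_upper}
b\leq C\Theta^*(1+z^2)+\sum_{j\in J'}|p_j|\,x_j\quad\hbox{on }P.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:weight}]
We prove the two parts in turn.

\setcounter{step}{0}
\begin{step}[Proof of (i)]
We write $G$ for $G^A$, with a value of $A$ that increases from one occurrence to the next. Polynomial factors in $\rho^2/r$ are then absorbed by $G_r$. The first term in \eqref{eq:b_upper} is handled by Proposition \ref{prop:upper}. For $j\in J'$, Lemma \ref{lem:bias} gives
$$
T^K_{s-\sigma}(x_jG_\sigma)\leq Cx_jT^{K\cup\{j\}}_{s-\sigma}G_\sigma+C\int_\sigma^sT^K_{s-r}\big(b_jT^{K\cup\{j\}}_{r-\sigma}G_\sigma\big)\,dr.
$$
Since $x_j'<\sigma$, Proposition \ref{prop:upper} and \eqref{eq:xj} give, for $\sigma\leq r\leq s$,
$$
T^{K\cup\{j\}}_{r-\sigma}G_\sigma\leq C\frac{\sigma^2}{r^2}\frac{v^K(\sigma)}{v^K(r)}G_r,\qquad x_jG_s\leq CsG_s,\qquad b_jG_r\leq C(b_j(q)+\sqrt r)G_r.
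$$
We apply Proposition \ref{prop:upper} once more and integrate in $r$, to obtain
$$
T^K_{s-\sigma}(x_jG_\sigma)\leq C\Big(\frac{\sigma^2}s+\sigma b_j(q)+\sigma^{3/2}\Big)\frac{v^K(\sigma)}{v^K(s)}G_s.
$$
Multiplying by $|p_j|\leq C$ and using \eqref{eq:T1} proves (i).
\end{step}

\begin{step}[Proof of (ii)]
By \eqref{eq:T3}, we can fix $\kappa\in(0,1]$ and $c_1>0$ so that
$$
b(q)+\kappa\sigma L^Kb(q)\geq c_1\Theta^*-C\sigma^{3/2}.
$$
Let $\tau:=\kappa\sigma$. Let $\delta\in(0,1)$ be small, and let $M:=4\vee(M_0/\delta)$, where we may assume $M_0\geq1$. Take $w\in D_{\delta\sigma}$, and put $\Xi:=\sum_{j\in J'}|p_j|x_j(w)$. For $j\in J'$ we have $x_j(w)\leq C\delta\sigma$. So \eqref{eq:T1} and \eqref{eq:T2} give
$$
b(w)\geq b(q)+\Xi-C\sqrt\delta\,\Theta^*-Ce(\sigma).
$$
Since $|L^Kb-L^Kb(q)|\leq C\rho$, Dynkin's formula and \eqref{eq:moments} yield
\begin{equation}\label{eq:mean}
T^K_\tau b(w)=b(w)+\tau L^Kb(q)+O(\sigma^{3/2})\geq\Xi+(c_1-C\sqrt\delta)\Theta^*-Ce(\sigma).
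\end{equation}

We next bound the contribution from outside $D_{R_1\sigma}$. Lemma \ref{lem:bias}, the bounds \eqref{eq:moments}, and $b_j\leq b_j(q)+C\rho$ give
$$
T^K_\tau(x_jz)(w)\leq C\big(x_j(w)+\sigma b_j(q)+\sigma^{3/2}\big),\qquad\forall\,j\in J'.
$$
Together with \eqref{eq:b_upper} and \eqref{eq:T1}, this shows that
$$
T^K_\tau(b\one_{\{z>R_1\}})(w)\leq R_1^{-1}T^K_\tau(bz)(w)\leq CR_1^{-1}(\Theta^*+\Xi).
$$
We subtract this from \eqref{eq:mean}. For $\delta$ small and $R_1$ large, we find
$$
T^K_\tau(b\one_{D_{R_1\sigma}})\geq\tfrac{c_1}2\big(\Theta_{i,K}(\sigma)-C_*e(\sigma)\big)_+\quad\hbox{on }D_{\delta\sigma}.
$$
To conclude, apply Proposition \ref{prop:lower} with $R=2R_1$, with $\delta\sigma$ in place of $\sigma$, and with $s-\sigma-\tau+\delta\sigma\in[s/2,s]$ in place of $s$.\qedhere
\end{step}
\end{proof}

\section{Gaussian bounds}\label{sec:Gauss}

In this section we insert the preceding estimates into \eqref{eq:chain}. We first show that the integrals which arise from the upper and from the lower bounds are both comparable to $W_t$.

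\subsection{Comparison of the iterated integrals}
Let $I=I(q)$. For a chain in $I$, we put $s_0:=t$ and $\Theta_a:=\Theta_{i_a,K_{a-1}}(s_a)$. Ordering the variables $s_i<t$ in \eqref{eq:W}, we see that
\begin{equation}\label{eq:Wchain}
W_t=\sum_{\text{chains}}\ \prod_{j\in K_0}\frac1{t\vee x_j'}\int_{\{x'_{i_a}<s_a<s_{a-1}\}}\prod_{a=1}^k\frac{\Theta_a}{s_a^2}\,ds.
\end{equation}
With $M$ and $C_*$ as in Proposition \ref{prop:weight}, we define
\begin{align*}
W^+_t&:=\sum_{\text{chains}}\ \prod_{j\in K_0}\frac1{t+x_j'}\int_{\{0<s_a<s_{a-1}\}}\prod_{a=1}^k\frac{\Theta_a+s_a^{3/2}+s_a^2/s_{a-1}}{(s_a+x'_{i_a})^2}\,ds,\\
W^-_t&:=\sum_{\text{chains}}\ \prod_{j\in K_0}\frac1{t+x_j'}\int_{\{Mx'_{i_a}\leq s_a\leq s_{a-1}/M\}}\prod_{a=1}^k\frac{(\Theta_a-C_*e(s_a))_+}{s_a^2}\,ds.
\end{align*}

\begin{lem}[Comparison]\label{lem:W}
For $0<t\leq1$ we have $W_t^+\leq CW_t$ and $W_t\leq CW^-_t$. If $t/R\leq t'\leq t$, then $W_{t'}\asymp W_t$.
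\end{lem}

\begin{proof}
To \emph{delete} an index $i_a$ from a chain means to move it into $K_0$. This can only enlarge the sets $K$ attached to the remaining indices, and $\Theta_{i,K}$ increases with $K$. It also multiplies the prefactor by $(t+x'_{i_a})^{-1}\geq1/2$. So a variable whose factor has integral $O((t+x'_{i_a})^{-1})$, and in particular a bounded integral, can be integrated out and its index deleted.

\setcounter{step}{0}
\begin{step}[Proof of $W_t^+\leq CW_t$]
Expand the product, choosing for each $a$ either $\Theta_a$ or the error $s_a^{3/2}+s_a^2/s_{a-1}$. An error factor is at most $s_a^{-1/2}+1/s_{a-1}$, and its integral over $(0,s_{a-1})$ is at most $3$. We integrate out these variables in decreasing order of $a$, keeping only the ordering among the other variables, and we delete their indices. This gives
$$
W_t^+\leq C\int_{(0,\infty)^I}\prod_{i\in I}\frac{\gamma_i(s)\,ds_i}{(s_i+x_i')^2}.
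$$
It remains to remove the ranges $s_i\leq x_i'$, which we do one index at a time. Let $\gamma_i^0$ equal $b_i(q)$ for $s_i<t$, and $1$ for $s_i\geq t$. Then $\gamma_i^0\leq\gamma_i\leq\gamma_i^0+Cs_i$. Considering the cases $x_i'\leq t$ and $x_i'>t$ separately, we find
$$
\int_0^{x_i'}\frac{\gamma^0_i+Cs_i}{(s_i+x_i')^2}\,ds_i\leq C\Big(\frac{b_i(q)}{x_i'}+\frac1{t\vee x_i'}\Big)\leq C\int_{x_i'}^\infty\frac{\gamma_i^0\,ds_i}{(s_i+x_i')^2}.
$$
The other factors $\gamma_l$ are non-decreasing in $s_i$. Hence the integral over $s_i\leq x_i'$ is at most $C$ times the integral over $s_i>x_i'$.
\end{step}

\begin{step}[Proof of $W_t\leq CW_t^-$]
We start from \eqref{eq:Wchain}. Since $\Theta_a\leq C$, the range $M^{-\eta-1}t\vee x'_{i_a}\leq s_a<t$ contributes at most $C/(t+x'_{i_a})$. We delete the indices whose variables lie in this range. In the remaining chain, of length $k$, we substitute $s_a\mapsto M^{k+1-a}s_a$. This maps the domain of integration into that of $W^-_t$, and it changes the integrand by a bounded factor. Finally we write $\Theta_a\leq(\Theta_a-C_*e(s_a))_++C_*e(s_a)$ and expand. By \eqref{eq:e}, the indices that carry a factor $e(s_a)$ can be deleted. The remaining variables still satisfy the constraints in $W_t^-$.
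\end{step}

\begin{step}[Change of $t$]
Since $\gamma_i\leq C$, formula \eqref{eq:W} gives $W_t\leq CW_{t'}$. The reverse inequality follows from \eqref{eq:Wchain}, where the prefactors for $t$ and $t'$ are comparable and the domain for $t'$ is smaller.\qedhere
\end{step}
\end{proof}

\subsection{Proof of the Gaussian bounds}
We prove the lower bound in a more general form, which is needed in \S\ref{sec:main}.

\begin{prop}[Lower bound on a stratum]\label{prop:stratum}
Let $\Sigma$ be a stratum, and suppose that $t\leq t_0$ and $\rho(p,\Sigma)^2\leq Rt$. Then, as measures on $\Sigma$,
\begin{equation}\label{eq:stratum}
\Gamma(t,p,dq)\geq c\prod_{j\in K(\Sigma)}\frac{x_j(p)+t\,\underline b_j(t,p)}{x_j(p)+t}\;e^{-C\rho(p,q)^2/t}\,d\mu_t(q).
\end{equation}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:Gauss} and Proposition \ref{prop:stratum}]
Fix $q$, and let $I=I(q)$ and $x_I':=x_I(q)$. Let $r>0$ be small compared with $t$ and with $\min_{j\in I}x_j'$. Then $x_I\asymp x_I'$ on $D_r$, and $v^I(r)\asymp v(r)(x_I')^2$. We compare $\Gamma(t,p,D_r)$ with
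$$
\Lambda_t(r):=\frac{v(r)}{v(t)}\,x_I'\,W_t,
$$
and then let $r\to0$. Along a chain the volume factors telescope. For $\sigma_0\geq\cdots\geq\sigma_{k+1}>0$, we have
\begin{equation}\label{eq:telescope}
\prod_{a=0}^k\frac{v^{K_a}(\sigma_{a+1})}{v^{K_a}(\sigma_a)}=\frac{v^I(\sigma_{k+1})}{v(\sigma_0)}\prod_{j\in K_0}\frac1{(\sigma_0+x_j')^2}\prod_{a=1}^k\frac1{(\sigma_a+x'_{i_a})^2}.
\end{equation}

\setcounter{step}{0}
\begin{step}[Upper bound for balls]
We use \eqref{eq:chain} with $f=G^1_r\geq e^{-1}\one_{D_r}$. Put $\sigma_a:=s_a+r$ for $0\leq a\leq k$, and $\sigma_{k+1}:=r$. Apply Proposition \ref{prop:upper} to the innermost factor, and Proposition \ref{prop:weight}(i) to the others. A chain contributes only if $K_0\supset I\cap I^T$, because $b_j\equiv0$ for $j\in I^T$. By \eqref{eq:xj},
$$
\frac{x_j(p)}{t+x_j'}\leq C\,\frac{x_j(p)}{x_j(p)+t}\,\big(1+\rho(p,q)^2/t\big).
$$
Using \eqref{eq:telescope}, and absorbing polynomial factors in the Gaussian, we obtain
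$$
x_I'\,\Gamma(t,p,D_r)\leq C\,\Pi^+e^{-c\rho(p,q)^2/t}\,\frac{v^I(r)}{v(t)}\,W^+_{t+r}.
$$
Lemma \ref{lem:W} now gives
\begin{equation}\label{eq:ball_upper}
\Gamma(t,p,D_r)\leq C\,\Pi^+e^{-c\rho(p,q)^2/t}\Lambda_t(r).
\end{equation}
\end{step}

\begin{step}[Lower bound near the diagonal]\label{step:near}
Let $w\in D_{R_1t}$ satisfy $x_j(w)\geq t/4$ for all $j\in I$. Then $x_j(w)\geq c(t+x_j')$ for these $j$, by \eqref{eq:xj}. We use \eqref{eq:chain} with $f=\one_{D_r}$, and restrict each integral to the domain that appears in $W_t^-$. On this domain $s_k\geq r$, and $x_j'\leq s_a/M$ for all $j\notin K_{a-1}$.

Proposition \ref{prop:lower} gives $T^I_{s_k}\one_{D_r}\geq c\,v^I(r)/v^I(s_k)$ on $D_{R_1s_k}$. Proposition \ref{prop:weight}(ii) applies to each of the other factors, with $(\sigma,s)=(s_a,s_{a-1})$. By \eqref{eq:telescope},
$$
T_t(x_I\one_{D_r})(w)\geq c\,\frac{v^I(r)}{v(t)}\,W_t^-.
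$$
Hence $\Gamma(t,w,D_r)\geq c\Lambda_t(r)$, by Lemma \ref{lem:W}. The constant and the admissible range of $r$ do not depend on $w$.
\end{step}

\begin{step}[Lower bound for balls]
Let $\Sigma$ be a stratum containing $q$, with $\rho(p,\Sigma)^2\leq Rt$. Let $K=K(\Sigma)\supset I$. We split the time as $t=\eps t+2\tau$, with a small constant $\eps$.

Apply \eqref{eq:chain} to $T_{\eps t}(x_K\one_{D_t(p)})(p)$. In each term, restrict all the positions at which a weight is evaluated to $D_t(p)$. Since $|L^{K_a}\phi_p|\leq C$, each of these positions, and the final one, lies outside $D_t(p)$ with probability at most $C\eps$. For small $\eps$ we therefore get
$$
T_{\eps t}(x_K\one_{D_t(p)})(p)\geq c\prod_{j\in K}\big(x_j(p)+t\,\underline b_j(t,p)\big).
$$

Let $q^*\in\Sigma$ be obtained from $q$ by adding $\tau$ to the coordinates $x_j$ with $j\in K$, $j\leq n$. Let $D^*:=D_{c\tau}(q^*)$, with $c$ so small that $\tau/4\leq x_j\leq C(t+x_j')$ on $D^*$ for all $j\in K$. We may take $R_1$ so large that $D^*\subset D_{R_1\tau}(q)$. By \eqref{eq:empty} and Corollary \ref{cor:travel}(ii),
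$$
T_\tau(x_K\one_{D^*})\geq c\,x_K\,e^{-C\rho(p,q)^2/t}\quad\hbox{on }D_t(p).
$$
The last two inequalities and \eqref{eq:xj} bound $\Gamma(\eps t+\tau,p,D^*)$ from below. From $D^*$ we apply Step \ref{step:near} with time $\tau$. Since $\Lambda_\tau\asymp\Lambda_t$, we conclude that
\begin{equation}\label{eq:ball_lower}
\Gamma(t,p,D_r)\geq c\prod_{j\in K(\Sigma)}\frac{x_j(p)+t\,\underline b_j(t,p)}{x_j(p)+t}\;e^{-C\rho(p,q)^2/t}\Lambda_t(r).
\end{equation}

The choice $\Sigma=P$ gives the factor $\Pi^-$. If the intersections of faces are connected, we take instead
$$
\Sigma:=\bigcap\{H_j:\ j\notin I,\ x_j(p)\leq t\}.
$$
This is a stratum containing $q$. By compactness, $\rho(p,\Sigma)^2\leq C\sum_{j\notin K(\Sigma)}x_j(p)\leq Ct$. The factors in \eqref{eq:ball_lower} with $j\in K(\Sigma)\setminus I$ are then at least $1/2$.
\end{step}

\begin{step}[Differentiation]
Let $\Sigma'$ be the stratum with $q\in\Int\Sigma'$, and let $\theta:=\sum_{j\notin I}B_j(q)$. For small $r$ we have
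$$
V_{\Sigma'}(D_r)\asymp r^{\dim\Sigma'/2}\prod_{j\in I}(x_j')^{1/2},\qquad v(r)\asymp r^{\theta+\dim\Sigma'/2}\prod_{j\in I}(x_j')^{b_j(q)-1/2}.
$$
Therefore
\begin{equation}\label{eq:ratio}
\frac{\Lambda_t(r)}{V_{\Sigma'}(D_r)}\asymp r^\theta\,\frac{W_t}{v(t)}\prod_{j\in I}(x_j')^{b_j(q)}.
\end{equation}
On $Z_{\Sigma'}$ we have $\theta=0$, and the right-hand side is the density of $\mu_t$. On the rest of $\Int\Sigma'$ it tends to $0$ with $r$.

In the variables $(\sqrt x,y)$, the set $D_r$ lies between two Euclidean balls with radii comparable to $\sqrt r$. So the bounds on $\Gamma(t,p,\cdot)/V_{\Sigma'}$ given by \eqref{eq:ball_upper}, \eqref{eq:ball_lower} and \eqref{eq:ratio} hold for Euclidean balls as well. We now use the following form of the Besicovitch theorem \cite[Lemma 2.13]{Mattila}. Let $m,m'$ be Radon measures on $\RR^N$ and let $a>0$. If, at each point of a set $E$, the lower limit of $m(B)/m'(B)$ over shrinking centered balls is at most $a$, then $m(E)\leq a\,m'(E)$. If the upper limit is at least $a$ at each point of $E$, then $m(E)\geq a\,m'(E)$.

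We apply this with $m=\Gamma(t,p,\cdot)$ and $m'=V_{\Sigma'}$. It shows that $\Int\Sigma'\setminus Z_{\Sigma'}$ has no mass. Applied to the subsets of $Z_{\Sigma'}$ on which the bounds vary by at most a factor $2$, it gives \eqref{eq:Gauss} and \eqref{eq:stratum} on $Z_{\Sigma'}$. The interiors of the strata partition $P$, so both statements follow.\qedhere
\end{step}
\end{proof}

\section{Transition probabilities at fixed times}\label{sec:main}

By Lemma \ref{lem:W}, $\mu_t\asymp\mu$ for each fixed $t\leq t_0$. What remains is to find the dependence on the starting point.

\subsection{Structure of the transition probabilities}
We begin by showing that the process fills the smallest invariant stratum through its starting point.

\begin{lem}[Accessibility]\label{lem:access}
For every operator satisfying Assumption \ref{assump}, we have $\Gamma(t,p,\Int\Sigma(p))>0$ for all $t>0$ and $p\in P$.
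\end{lem}

\begin{proof}
Let $p\in\Int\Sigma$ and $K=K(\Sigma)$. We argue by induction on the codimension of $\Sigma$. If $\Sigma$ is invariant, as it is in codimension $0$, then $\Sigma=\Sigma(p)$. By \eqref{eq:empty}, $T_tx_K(p)>0$, and the claim follows from Lemma \ref{lem:inv}.

Otherwise there are $q\in\Int\Sigma$ and $i\notin K$ with $b_i(q)>0$. Let $O$ be a neighborhood of $q$ on which $b_i>0$, and which meets only strata that contain $q$. One term of \eqref{eq:chain} gives
$$
T_{t/2}(x_{K\cup\{i\}}\one_O)(p)\geq c\,x_K(p)\int_0^{t/2}T^K_{t/2-s}\big(b_iT_s^{K\cup\{i\}}\one_O\big)(p)\,ds.
$$
For small $s$ we have $T_s^{K\cup\{i\}}\one_O\geq1/2$ near $q$, by \eqref{eq:moments}. So the integral is positive, by Corollary \ref{cor:travel}(i).

Thus, with positive probability, the position $w$ at time $t/2$ lies in $O\cap\Sigma(p)$ and has $x_i(w)>0$. The stratum whose interior contains $w$ passes through $q$. It therefore contains $\Sigma$, and strictly so. Hence $p\in\Sigma(w)$, and $\Sigma(w)=\Sigma(p)$. The induction hypothesis at $w$ and the Markov property finish the argument.
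\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The lower bound in \eqref{eq:Gauss}, at an interior point $p$, shows that $\mu$ is finite. The set $\cN_q$ takes finitely many values. We fix one of them, $\cN$, and a Borel set $E\subset\{q:\cN_q=\cN\}$. We write $h(p)$ for the common value of $h(p,q)$, $q\in E$. Note that $E$ is disjoint from $\cN$, and that $E$ is contained in every invariant stratum which is not contained in $\cN$. Let $t':=t_0\wedge(t_1/2)$ and $\tau:=t-t'\in[t_1/2,t_2]$. We must show that $\Gamma(t,p,E)\asymp h(p)\mu(E)$.

\setcounter{step}{0}
\begin{step}[Upper bound]
By Theorem \ref{thm:Gauss} and Lemma \ref{lem:inv}, $\Gamma(t',w,E)\leq C\mu(E)\one_{P\setminus\cN}(w)$. Since the process cannot leave $\cN$, it follows that
$$
\Gamma(t,p,E)\leq C\mu(E)u(p),\qquad u:=T_{t_1/2}\one_{P\setminus\cN}.
$$
The function $u$ vanishes on $\cN$, and it is smooth by (F2). In a box $U$, let $\mathcal E_j$ be the operator that sets $x_j$ to zero in the argument of a function. Then
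$$
u=\sum_{K\subset\{1,\ldots,n\}}\ \prod_{j\in K}(1-\mathcal E_j)\prod_{j\notin K,\ j\leq n}\mathcal E_j\,u.
$$
The term indexed by $K$ is $O(x_K)$. It depends only on the values of $u$ on the set $\{x_j=0,\ j\notin K,\ j\leq n\}$. If $x_K$ does not vanish identically on $\cN\cap U$, then one of the strata that form $\cN$ contains this set, and the term is zero. Hence $u\leq Ch$.
\end{step}

\begin{step}[Lower bound]
Let $f:=\sum_\Sigma x_{K(\Sigma)}\one_\Sigma$, where the sum is over the invariant strata not contained in $\cN$. Each of them contains $E$, so Proposition \ref{prop:stratum} gives $\Gamma(t',w,E)\geq cf(w)\mu(E)$ for all $w\in P$.

Let $p\in\operatorname{supp}\chi_U$, and let $K$ be such that $x_K$ vanishes on $\cN\cap U$. Since $x_K\leq1$, inequality \eqref{eq:empty} yields
$$
\Gamma(t,p,E)\geq c\,\mu(E)\,T_\tau(x_Kf)(p)\geq c\,\mu(E)\,x_K(p)\,T^K_\tau f(p).
$$
Let $\Sigma$ be the smallest stratum through $p$ that is invariant for $L^K$. It is invariant for $L$, and $K\subset K(\Sigma)$, because the weights of $L^K$ are $b_j^K$. Thus $x_K>0$ on $\Int\Sigma$, which meets $U$. It follows that $\Sigma\not\subset\cN$, and so $f>0$ on $\Int\Sigma$. Lemma \ref{lem:access}, applied to $L^K$, gives $T^K_\tau f(p)>0$.

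By (F2), this function is continuous in $(\tau,p)$. It is therefore bounded below on the compact set $[t_1/2,t_2]\times\operatorname{supp}\chi_U$. Summing over $K$ and $U$, we obtain $\Gamma(t,p,E)\geq c\,h(p)\mu(E)$.\qedhere
\end{step}
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:decomp}]
The density of $\mu$ with respect to $\lambda$ is positive and finite, and $h(p,q)>0$ exactly when $q\in\Sigma(p)$. So \eqref{eq:decomp} follows from \eqref{eq:main}. The statements on occupation times follow from \eqref{eq:decomp} and Fubini's theorem.
\end{proof}

\subsection{Stationary measures}

\begin{proof}[Proof of Corollary \ref{cor:ergodic}]
The minimal invariant strata are disjoint, and $\mu(\Sigma_a)>0$. For $p\in\Sigma_a$ we have $\Sigma(p)=\Sigma_a$, so $h\asymp1$ on $\Sigma_a\times\Sigma_a$ by compactness. Theorem \ref{thm:main} gives $\Gamma(1,p,\cdot)\asymp\mu|_{\Sigma_a}$, uniformly in $p\in\Sigma_a$. By Doeblin's theorem, there is a unique stationary probability measure $\pi_a$ on $\Sigma_a$. It is comparable to $\mu|_{\Sigma_a}$, and $\|\Gamma(t,p,\cdot)-\pi_a\|_{TV}\leq Ce^{-ct}$ for $p\in\Sigma_a$.

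Let $F:=\bigcup_a\Sigma_a$. Every $\Sigma(p)$ contains some $\Sigma_a$, so $\Gamma(1,p,F)>0$ for all $p$. By (F2), this probability is continuous in $p$, hence bounded below. Since the process cannot leave $F$, we get $\Gamma(t,p,P\setminus F)\leq Ce^{-ct}$. The function $t\mapsto\Gamma(t,p,\Sigma_a)$ is non-decreasing, and it is within $Ce^{-ct}$ of its limit $u_a(p)$. The Markov property at time $t/2$ now gives \eqref{eq:TV}.

Finally, $T_tu_a=u_a$. Hence $u_a$ is smooth by (F2), and $Lu_a=0$. Since $u_a=\delta_{aa'}$ on $\Sigma_{a'}$, these functions are linearly independent. If $u\in C^2(P)$ and $Lu=0$, then $u=T_tu$ for all $t$, and \eqref{eq:TV} gives $u=\sum_a\big(\int u\,d\pi_a\big)u_a$.
\end{proof}

\end{document}
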